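\documentclass[a4paper,10pt,article]{memoir}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[chapter]
\newtheorem{const}[definition]{Construction}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\Sl}{\mathrm{Sl}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\LARGE Orientations and Realizations of Irreducible\\[3pt]
Representations over $K$-theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{ABSTRACT}. In \cite{Tr} Treumann studies actions of a finite
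group $G$ on modules over $p$-adic $K$-theory. He asks whether every
irreducible $\F_q[G]$-module, and at least one lattice in every
$\Q_q[G]$-module, is the homotopy of such an action. We show that both answers
are no for every prime power $q$, and that passing to multiples does not help.
At the prime 2 we also adapt the associator used by Kragh to define
orientations of 2-vector bundles. Its trace is a characteristic class, which
shows that the second question fails even for virtual representations. We also
obtain obstructions to actions on Moore spaces and on 4-manifolds.

\chapter{Introduction}

In \cite{Tr} Treumann proposes a version of modular representation theory in
which the unramified extension $\Z_q$ of $\Z_p$ is replaced by the ring spectrum
$K_q$, the corresponding extension of $p$-complete complex $K$-theory. A
$\Z_q[G]$-module $M$ is evenly realized if there is a $K_q[G]$-module $X$ with
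\begin{align*}
  \pi_0X\cong M,\qquad \pi_1X=0.
\end{align*}
This is the $K$-theoretic form of Steenrod's problem on equivariant Moore
spaces. That problem has positive answers for cyclic $p$-groups \cite{Ar} and a
negative answer in general \cite{Ca,BH}. Treumann adapts Carlsson's
counterexample to show that not all modules are evenly realized
\cite[\S3.9]{Tr}. He then asks whether the basic objects of the classical theory
are \cite[\S1.11]{Tr}:
\begin{enumerate}
\item[(1)] Is every irreducible $\F_q[G]$-module evenly realized?
\item[(2)] Does every $\Q_q[G]$-module contain an evenly realized lattice?
\end{enumerate}
To our knowledge both questions have remained open. The known counterexamples do
not settle them. In (1) the module must be irreducible, and in (2) all lattices
in a representation must be excluded at once.

In \cite{Kr} Kragh explains the failure, found in \cite{ADR}, of the determinant
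for 2-vector bundles. He models the second Postnikov section of $ku$ by graded
lines, where interchanging two odd lines costs a sign. Multiplication of matrices
over this category has a non-trivial associator, and the determinant of the
associator is a characteristic class, the obstruction to an orientation. We use
this idea to obstruct virtual representations at the prime 2. A realization of a lattice gives a
coherent action by matrices over the same Postnikov section, with coefficients
extended to $\Z_q$, so it must trivialize the associator. We work both with the
associator itself and with its trace. At odd primes the corresponding structure
is the first non-zero $k$-invariant of $K$-theory.

In section 2 we answer question (2). We show that an even realization forces a
certain module in characteristic $p$ to lift to characteristic zero. We apply
this to a solvable group $\Gamma$ of order $p^3(p+1)$ and find, for every $q$, an
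irreducible $\Q_q[\Gamma]$-module $V$ such that no lattice in any of
\begin{align*}
  V,\quad V\oplus V,\quad V\oplus V\oplus V,\quad\dots
\end{align*}
is evenly realized (Theorem \ref{lattices}). When $q$ is a power of 4, the trace
of the associator shows that $V$ is not even a difference of two representations
with realized lattices (Theorem \ref{virtual}). It follows from the first result
that the $E_8$ and Leech lattices, with their automorphism groups, are not the
homology of equivariant Moore spaces. It also follows that the mapping class
groups of most indefinite simply connected 4-manifolds do not act on them, even
homotopy coherently.

In section 3 we answer question (1). For $f\geq 3$ and $q$ a power of $p^f$, the
irreducible module
\begin{align*}
  \Sym^{p^{f-1}-1}(\F_q^2)\qquad\text{of}\qquad \Sl_2(\F_{p^f})
\end{align*}
has no evenly realized non-zero multiple. Descent to smaller fields gives
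examples for all $q$ (Theorem \ref{simple}).

Several other ideas are borrowed. The lifting argument is a form of Smith theory.
The group $\Gamma$ and the use of a missing eigenvalue come from Hall and Higman
\cite{HH}. Testing the annihilator of a cohomology module with Steenrod
operations is Carlsson's method \cite{Ca}, and using torus weights to force
vanishing goes back to Quillen.

\chapter{Orientations and Realization of Lattices}

The setting is that of \cite{Tr}. Throughout, $G$ is a finite group, $q$ is a
power of the prime $p$, $\Z_q=W(\F_q)$ and $\Q_q=\Z_q[1/p]$.

\begin{definition}
  Let $K_p$ be $p$-complete complex $K$-theory. Let $K_q$ be its \'etale
  extension with $\pi_*K_q=\Z_q[u^{\pm1}]$, where $|u|=2$. A
  \textbf{$K_q[G]$-module} is a functor $X$ from $BG$ to the $\infty$-category of
  $K_q$-modules. It \textbf{evenly realizes} $M$ if $\pi_0X\cong M$ as
  $\Z_q[G]$-modules and $\pi_1X=0$. A \textbf{lattice} is a $\Z_q[G]$-module
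  which is finitely generated and free over $\Z_q$.
\end{definition}

Even realizations may be restricted to subgroups and extended from $q$ to a power
of $q$. For a normal subgroup $U$ of $G$ we use the homotopy fixed point spectral
sequence
\begin{align}\label{ss}
  E_2^{s,t}=H^s(U;\pi_tX)\Longrightarrow \pi_{t-s}X^{hU}.
\end{align}
It is $G/U$-equivariant. It is a module over the Atiyah--Hirzebruch spectral
sequence for $K_q^{hU}$, and its differentials satisfy the Leibniz rule. If
$\pi_1X=0$, then $d_r=0$ for even $r$. If all differentials vanish, the abutment
has a complete Hausdorff filtration with associated graded $E_2$
\cite[Theorem 7.1]{Bo}.

\begin{const}
  Let $R=\tau_{\leq2}\tau_{\geq0}K_q$. This is the $\Z_q$-version of the ring
  spectrum $\tau_{\leq 2}ku$ modelled by graded lines in \cite{Kr}. The space
  $B\Gl_n(R)$ of free $R$-modules of rank $n$ has only two non-zero homotopy
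  groups,
  \begin{align*}
    \pi_1=\Gl_n(\Z_q),\qquad \pi_3=M_n(\Z_q),
  \end{align*}
  and the first acts on the second by conjugation. Its $k$-invariant is the class
  of the associator for matrix multiplication. Pulling this back along the
  representation of $G$ on a lattice $M$ of rank $n$, and then taking the trace,
  we get
  \begin{align*}
    o(M)\in H^4(G;\End M),\qquad w(M)=\tr_*o(M)\in H^4(G;\Z_q).
  \end{align*}
  The class $o(M)$ vanishes exactly when $G$ acts coherently on a free $R$-module
  with $\pi_0=M$. If $X$ evenly realizes $M$, then $\tau_{\leq2}\tau_{\geq0}X$ is
  such a module. Hence both classes vanish on evenly realized lattices.

  We call $w(M)$ the \textbf{orientation class}. It is our analogue of Kragh's
  determinant of the associator. The determinant has become a trace because
  $\pi_3$ is written additively.
\end{const}

\begin{lemma}\label{additive}
  The class $w(M)$ depends only on $\Q_q\otimes M$, and it is additive.
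\end{lemma}

\begin{proof}
  Let $0\to M'\to M\to M''\to0$ be an exact sequence of lattices. Consider the
  space of split inclusions $F'\to F$ of free $R$-modules of the same ranks as
  $M'$ and $M$. Its fundamental group consists of the invertible block triangular
  matrices over $\Z_q$. Its only other non-zero homotopy group is $\pi_3$, which
  is the group $\mathfrak p$ of all block triangular matrices.

  Sending an inclusion to $F'$, $F$ and $F/F'$ gives three maps to spaces of the
  form $B\Gl_n(R)$. By naturality of $k$-invariants, $o(M')$, $o(M)$ and $o(M'')$
  are the images of a single class in $H^4(G;\mathfrak p)$. The trace of a block
  triangular matrix is the sum of the traces of its diagonal blocks, so
  $w(M)=w(M')+w(M'')$.

  Thus $w$ is defined on the Grothendieck group of lattices modulo exact
  sequences. By a theorem of Swan (\cite{Sw}, see also \cite[\S39]{CR}),
  extension of scalars identifies this group with the Grothendieck group of
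  $\Q_q[G]$-modules.
\end{proof}

We detect these obstructions using a central subgroup $C=\langle c\rangle$ of
order $p$. If $M$ is a lattice with $M^C=0$, put $\bar M=M/(c-1)M$. The norm of
$C$ is zero on $M$, so as $G$-modules
\begin{align}\label{parity}
  H^s(C;M)\cong\begin{cases}\bar M& s\text{ odd},\\ 0& s\text{ even}.\end{cases}
\end{align}
Let $\cO=\Z_q[\chi]/(1+\chi+\dots+\chi^{p-1})$. This is a discrete valuation ring
of characteristic zero, with uniformizer $\chi-1$ and residue field $\F_q$.

\begin{lemma}\label{lift}
  Let $C$ be a central subgroup of $G$ of order $p$.
  \begin{enumerate}
  \item[(a)] Suppose that $X$ evenly realizes a lattice $N$, and that all
    differentials vanish in \eqref{ss} for $U=C$. Then there is a finite free
    $\cO$-module $P$ with a linear action of $G/C$ such that
    $P/(\chi-1)P\cong H^1(C;N)$.
  \item[(b)] Suppose that $p=2$, and that $M$ is a lattice with $M^C=0$ and
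    $o(M)=0$. Then there is a finite free $\Z_q/4$-module $P$ with a linear action
    of $G/C$ such that $P/2P\cong\bar M$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In case (b), let $X$ be a free $R$-module with a $G$-action and $\pi_0X=M$. In
  both cases we put
  \begin{align*}
    P=\pi_{-1}X^{hC}.
  \end{align*}
  Let $\chi\in ku^0(BC)$ be the class of a faithful character of $C$. It acts on
  $P$, and it commutes with the action of $G/C$ because $C$ is central. We need
  two facts about it.

  First, the transfer of $1$ along $EC\to BC$ is the class of the regular
  representation. By the projection formula, multiplication by this class on $P$
  factors through $\pi_{-1}X=0$. So
  \begin{align}\label{sign}
    (1+\chi+\dots+\chi^{p-1})P=0.
  \end{align}
  Second, $\chi-1$ has filtration 2 and is detected by $yu$, where $y$ generates
  $H^2(C;\Z)$. Multiplication by $y$ is an isomorphism from $H^s(C;-)$ to
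  $H^{s+2}(C;-)$ for all $s\geq1$.

  In case (a), $P$ has a complete Hausdorff filtration
  $P=F^1\supset F^3\supset\cdots$ with
  \begin{align*}
    F^{2i+1}/F^{2i+3}=H^{2i+1}(C;N)u^i.
  \end{align*}
  Multiplication by $\chi-1$ maps each of these quotients isomorphically to the
  next. By completeness it is injective on $P$, and $(\chi-1)^iP=F^{2i+1}$. So by
  \eqref{sign}, $P$ is a torsion-free, complete and separated $\cO$-module whose
  reduction is the finite group $H^1(C;N)$. Such a module is finite and free.

  In case (b), the spectral sequence has two rows, $t=0$ and $t=2$. By
  \eqref{parity} it is concentrated in odd $s$, so $d_3=0$ and we get an exact
  sequence
  \begin{align*}
    0\to H^3(C;M)u\to P\to H^1(C;M)\to0.
  \end{align*}
  The operator $\chi-1$ kills the subgroup and maps the quotient isomorphically
  onto it. By \eqref{sign} this operator is multiplication by $-2$. Hence the
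  subgroup is both the image and the kernel of multiplication by 2. This says
  that $P$ is free over $\Z_q/4$, with reduction $\bar M$.
\end{proof}

\begin{remark}
  For $p=2$, equation \eqref{sign} involves a sign like Kragh's. The transposition
  acts on a sum of two lines with determinant $-1$, so the transfer of 1 is
  $1+\chi$ and not 2. Over the Eilenberg--Mac~Lane spectrum $H\Z_q$ the same
  argument would only give a module killed by $p$, and hence no lift.
\end{remark}

We now describe a group for which the lift cannot exist.

\begin{const}\label{group}
  Let
  \begin{align*}
    \Pi=\{(a,b)\in\F_{p^2}\times\F_{p^2}\mid b+b^p=a^{p+1}\},\qquad
    (a,b)(a',b')=(a+a',\,b+b'+a^pa').
  \end{align*}
  This is a non-abelian group of order $p^3$. Its centre $C$ is the subgroup
  $a=0$, and $\Pi/C$ is the additive group of $\F_{p^2}$. Commutators define a
  non-zero $\F_p$-bilinear pairing with values in $C$, so every element of $C$ is
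  a commutator. The cyclic group $A=\{\lambda\in\F_{p^2}\mid\lambda^{p+1}=1\}$
  acts on $\Pi$ by $(a,b)\mapsto(\lambda a,b)$, fixing $C$. We define
  \begin{align*}
    \Gamma=\Pi\rtimes A,
  \end{align*}
  and call a $\Gamma$-module $V$ \textbf{special} if $V^C=0$ and $V^A=0$.
  Submodules and sums of special modules are special.

  Non-zero special modules exist over every field of characteristic zero. Indeed,
  $\Pi$ has a unique irreducible complex representation $W$ with a given faithful
  central character, and $\dim W=p$. By uniqueness it is $A$-invariant, and since
  $A$ is cyclic it extends to $\Gamma$. Since $|A|=p+1>\dim W$, some character of
  $A$ does not occur in $W$. After tensoring with the inverse of this character we
  have $W^A=0$. All Galois conjugates of $W$ are then special, and a multiple of
  their sum is defined over $\Q$. In particular there is an irreducible special
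  $\Q_q[\Gamma]$-module for every $q$.

  For $p=2$, $\Pi$ is the quaternion group and $\Gamma$ is the group of 24 units in
  the Hurwitz quaternions. Every torsion-free module over the Hurwitz quaternions
  is special.
\end{const}

\begin{lemma}\label{reduction}
  Let $M\neq0$ be a special lattice. Then $\bar M^A=0$, and $\Pi$ acts
  non-trivially on $\bar M$.
\end{lemma}

\begin{proof}
  Taking $A$-fixed points is exact because $|A|$ is prime to $p$. This proves the
  first claim.

  The operator $c-1$ is injective on $M$, and $\bar M\neq0$ by Nakayama's lemma.
  Suppose that $\Pi$ acts trivially on $\bar M$. Then each $h\in\Pi$ acts on $M$
  as $1+(c-1)a_h$ for an endomorphism $a_h$ commuting with $c$. So the image of
  $hh'-h'h$ lies in $(c-1)^2M$ for all $h,h'\in\Pi$. Choose $h$ and $h'$ with
  $hh'=ch'h$. We get
  \begin{align*}
    (c-1)M=(c-1)h'hM\subset(c-1)^2M.
  \end{align*}
  Cancelling $c-1$ gives $\bar M=0$, a contradiction.
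\end{proof}

\begin{theorem}\label{lattices}
  Let $V\neq0$ be a finite-dimensional special $\Q_q[\Gamma]$-module, and let
  $\Q_q^n$, $n\geq 0$, have the trivial action. No lattice in $V\oplus\Q_q^n$ is
  evenly realized. In particular, for every $q$ there is an irreducible
  $\Q_q[\Gamma]$-module none of whose non-zero multiples has an evenly realized
  lattice.
\end{theorem}

\begin{proof}
  Suppose that $X$ evenly realizes a lattice $N$ in $V\oplus\Q_q^n$. Then $\Gamma$
  acts trivially on $N^C$, and $M=N/N^C$ is a lattice in $V$. The groups
  $H^s(C;N^C)$ vanish for odd $s$, and $A$ acts trivially on them for even $s$.

  Averaging over $A$ is zero on $\bar M$ by Lemma \ref{reduction}. Hence there is
  no non-zero $A$-map, in either direction, between $\bar M$ and a $\Z_q$-module
  with trivial action. We use this twice. By \eqref{parity} and the long exact
  sequence, it shows that $H^s(C;N)$ is $\bar M$ for odd $s$ and $H^s(C;N^C)$ for
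  even $s$. It then shows that all differentials in \eqref{ss} for $U=C$ vanish,
  since they are $A$-equivariant and those of odd length change the parity of $s$.

  Lemma \ref{lift}(a) now gives a finite free $\cO$-module $P$ with an action of
  $\Gamma/C=\F_{p^2}\rtimes A$ and with reduction $\bar M$. Since $\bar M^A=0$,
  Nakayama's lemma gives $P^A=0$.

  The ring $\cO$ contains the $p$th roots of unity, so $P[1/p]$ is a sum of
  eigenspaces for $\Pi/C=\F_{p^2}$. The group $A$ permutes the non-trivial
  characters of $\F_{p^2}$ freely, because $\lambda-1$ is invertible for
  $\lambda\neq1$. If $v\neq0$ were an eigenvector for such a character, then
  $\sum_{\lambda\in A}\lambda v$ would be a non-zero $A$-fixed vector. So $\Pi$
  acts trivially on $P$, and therefore on $\bar M$. This contradicts Lemma
  \ref{reduction}.
\end{proof}

At the prime 2 the orientation class gives more. Let $q$ be a power of 4, and let
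$\omega\in\Z_q$ be a primitive cube root of unity. The rational quaternions
contain $\Q(\omega)$ and so split over $\Q_q$. This gives an absolutely
irreducible special $\Q_q[\Gamma]$-module $V$ of dimension two.

\begin{theorem}\label{virtual}
  For this module $w(V)\neq0$. Consequently there are no $\Q_q[\Gamma]$-modules
  $V'$ and $V''$, both with evenly realized lattices, such that
  $V\oplus V'\cong V''$.
\end{theorem}

\begin{proof}
  Let $M$ be a lattice in $V$. We first show that $o(M)\neq0$. Otherwise Lemma
  \ref{lift}(b) gives a free $\Z_q/4$-module $P$ with an action of $\Gamma/C$ and
  with reduction $\bar M$. As before, $P^A=0$. Let $g_1,g_2,g_3$ be the
  involutions in $\Pi/C$, and put
  \begin{align*}
    t_1=g_1+\omega g_2+\omega^2g_3,\qquad t_2=g_1+\omega^2g_2+\omega g_3.
  \end{align*}
  In the group ring we have $t_1^2=2t_2$ and $t_2^2=2t_1$.

  A generator of $A$ permutes the $g_i$ cyclically, so it conjugates each $t_i$ to
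  $\omega^{\pm1}t_i$. Hence $t_i$ shifts the three $A$-eigenspaces of $P$
  cyclically. One of these is zero, so $t_i^2=0$ on $P$. It follows that
  $2t_1=2t_2=0$ on $P$, and by freeness $t_1=t_2=0$ on $\bar M$. This forces
  $g_1=g_2=g_3$ on $\bar M$, and since $g_3=g_1g_2$ they are all the identity.
  This contradicts Lemma \ref{reduction}.

  It remains to see that the trace is injective on $H^4(\Gamma;\End M)$. The group
  $\Gamma$ acts freely on $S^3$, so there is a natural isomorphism
  $H^4(\Gamma;-)\cong\hat H^0(\Gamma;-)$. By Schur's lemma the invariants in
  $\End M$ are the scalars, and the norm of $\phi\in\End M$ is the scalar
  $12\tr\phi$. The trace therefore induces
  \begin{align*}
    \hat H^0(\Gamma;\End M)=\Z_q/4\xrightarrow{\ \cdot 2\ }
    \Z_q/8=\hat H^0(\Gamma;\Z_q),
  \end{align*}
  which is injective. So $w(V)\neq0$, and the last claim follows from Lemma
  \ref{additive}.
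\end{proof}

We end the section with some consequences for spaces. A homotopy coherent action
of $G$ is a functor from $BG$ to the $\infty$-category of spaces. Every
continuous action gives one.

\begin{corollary}\label{spaces}
  Let $Y$ be a non-empty space with a homotopy coherent action of $\Gamma$.
  Suppose that $\tilde H_*(Y;\Z)$ is finitely generated, free, and concentrated in
  degrees of one parity. Then $\tilde H_*(Y;\Q)$ is not the sum of a non-zero
  special module and a trivial module.

  In particular, no Moore space with an action of the Weyl group $W(F_4)$, the
  Weyl group $W(E_8)$ or the Conway group $\mathrm{Co}_0$ has as its homology a
  lattice in a non-zero multiple of the natural representation, of dimension 4, 8
  or 24 respectively.
\end{corollary}

\begin{proof}
  Let $X$ be the fibre of $K_p\wedge Y_+\to K_p$, desuspended once if the parity
  is odd. The Atiyah--Hirzebruch spectral sequence for $X$ collapses. So
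  $\pi_1X=0$, and $\pi_0X$ is a lattice with an invariant filtration whose
  associated graded is $\Z_p\otimes\tilde H_*(Y;\Z)$. By Maschke's theorem it is a
  lattice in $\tilde H_*(Y;\Q_p)$, and Theorem \ref{lattices} applies.

  The three groups are the isometry groups of the $D_4$, $E_8$ and Leech lattices.
  Each of these lattices is a module over the Hurwitz quaternions on which the
  units act by isometries \cite{CS,Wi}. Now restrict to the units.
\end{proof}

\begin{corollary}
  Let $Y$ be a closed simply connected topological 4-manifold whose intersection
  form is indefinite of rank at least 11. Then the isometry group $O(H_2Y)$ has a
  subgroup of order 24 whose action on $H_2Y$ is not induced by any homotopy
  coherent action on $Y$.
\end{corollary}

\begin{proof}
  Let $p=2$. An indefinite unimodular form is determined by its rank, signature
  and parity \cite[Ch.~V]{Se}. We claim that $H_2Y$ has an orthogonal summand
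  which is either $\pm E_8$ or a sum of four hyperbolic planes. For even forms
  this is immediate. For odd forms we may change sign so that the form is
  $I_{a,b}$ with $a\geq b\geq1$. If $a\geq8$ it is $E_8\oplus I_{a-8,b}$.
  Otherwise $b\geq4$, and it is the sum of $I_{a-4,b-4}$ and four hyperbolic
  planes.

  Four hyperbolic planes may be written as $M\oplus M^\vee$, where $M$ is the
  Hurwitz lattice. So in each case $\Gamma$ acts on the summand by isometries,
  making it a special module. Let it act trivially on the complement. In any
  action on $Y$ the group $\Gamma$ acts trivially on $H_4Y$, since it has no
  subgroup of index two. Now apply Corollary \ref{spaces}.
\end{proof}

Since $\pi_0\mathrm{Homeo}^+(Y)\cong O(H_2Y)$ by work of Freedman and Quinn
\cite{Fr,Qu}, the map $B\mathrm{Homeo}^+(Y)\to B\pi_0\mathrm{Homeo}^+(Y)$ has no
section for these manifolds. They include the K3 surface, for which the failure
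of Nielsen realization by diffeomorphisms is proved in \cite{BK,FL}.

\chapter{Simple modules}

A non-zero finite module killed by $p$ has $C$-cohomology in both parities,
unless it is free over $C$. So for question (1) we replace Lemma \ref{lift} by a
direct use of the first $k$-invariant of $K_p$.

\begin{const}\label{module}
  Fix $f\geq3$, and let $G=\Sl_2(\F_{p^f})$. For a finite field
  $k\supset\F_{p^f}$ put
  \begin{align*}
    L=\Sym^{p^{f-1}-1}(k^2).
  \end{align*}
  Write $(-)^{(j)}$ for the $j$th Frobenius twist. Multiplication of polynomials
  identifies $L$ with the tensor product of the modules $\Sym^{p-1}(k^2)^{(i)}$
  for $0\leq i\leq f-2$. So $L$ is absolutely irreducible by the tensor product
  theorem \cite{St}.

  For an arbitrary power $q$ of $p$, take $k=\F_{q^f}$. Let $S$ be the irreducible
  $\F_q[G]$-module such that $k\otimes S$ contains $L$. Then $k\otimes S$ is a
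  direct sum of twists $L^{(j)}$, one of which is $L$.

  Let $U\cong\F_{p^f}$ be the upper unitriangular subgroup, with coordinate $b$,
  and let $T$ be the diagonal subgroup. The function $b$ is an eigenvector for
  $T$, with weight $\alpha(\mathrm{diag}(t,t^{-1}))=t^{-2}$. The order of $\alpha$
  is
  \begin{align*}
    e=(p^f-1)/\gcd(2,p-1).
  \end{align*}
  Note that $e>p^{f-1}$.

  Extend the Bockstein $\beta$ and the Milnor operation $Q_1$ linearly to
  derivations of $H^*(U;k)$. For $i\in\Z/f$, let $x_i\in H^1(U;k)$ be the
  homomorphism $b^{p^i}$, and let $z_i=\beta x_i$. Both have weight
  $\alpha^{p^i}$. If $\lambda_1,\dots,\lambda_f$ is an $\F_p$-basis of $U$ with
  dual basis $\xi_1,\dots,\xi_f$, then
  \begin{align*}
    x_i=\sum_j\lambda_j^{p^i}\xi_j,\qquad z_i=\sum_j\lambda_j^{p^i}\beta\xi_j.
  \end{align*}
  Since $Q_1\xi_j=(\beta\xi_j)^p$ and $Q_1\beta\xi_j=0$, we get
  \begin{align}\label{Qone}
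    Q_1x_i=z_{i-1}^p,\qquad Q_1z_i=0.
  \end{align}
  The $x_i$ form a basis of $H^1(U;k)$. The $z_i$, together with the products
  $x_ix_j$ for $i\neq j$, span $H^2(U;k)$.
\end{const}

\begin{lemma}\label{cohomology}
  The space $H^0(U;L)$ is spanned by one $T$-eigenvector $m$. The module
  $H^*(U;L)$ has the basis
  \begin{align*}
    z_0^am,\quad x_{f-1}z_0^am\qquad(a\geq0).
  \end{align*}
  It is annihilated by $x_i$ for $i\neq f-1$ and by $z_i$ for $i\neq0$. The same
  holds for $L^{(j)}$ with all indices increased by $j$.
\end{lemma}

\begin{proof}
  The coalgebra dual to $k[U]$ consists of the functions on $U$, and it has the
  basis $b^n$ for $0\leq n<p^f$. Let $D_i$ be the span of the $b^{np^i}$ with
  $0\leq n<p$. Since $b^{p^i}$ is additive, $D_i$ is a subcoalgebra, dual to
  $k[t_i]/(t_i^p)$. Expanding exponents in base $p$ shows that multiplication
  identifies $D_0\otimes\dots\otimes D_{f-1}$ with the whole coalgebra. So we have
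  a $T$-equivariant isomorphism of augmented algebras
  \begin{align*}
    k[U]\cong\bigotimes_{i=0}^{f-1}k[t_i]/(t_i^p).
  \end{align*}
  Accordingly $H^*(U;k)=\Ext_{k[U]}(k,k)$ is a tensor product of $f$ factors. The
  $i$th factor has the basis $y_i^a$, $x_iy_i^a$ for $a\geq0$. Here $y_i$ has
  degree 2 and is dual to the relation $t_i^p$, so its weight is
  $\alpha^{p^{i+1}}$.

  Dehomogenizing identifies $L$ with the polynomials in $b$ of degree less than
  $p^{f-1}$, with $U$ acting by translation. This is $T$-equivariant up to a
  character. In other words,
  \begin{align*}
    L=D_0\otimes\dots\otimes D_{f-2}\otimes k,
  \end{align*}
  and we let $m$ be the constant polynomial 1. Each $D_i$ is injective over
  $k[t_i]/(t_i^p)$, with socle the constants. By the K\"unneth formula,
  multiplication by $m$ identifies $H^*(U;L)$ with the quotient of $H^*(U;k)$ in
  which the positive-degree parts of the first $f-1$ factors are set to zero. This
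  quotient is the last factor.

  In particular the $x_i$ with $i\neq f-1$ map to zero, and hence so do all
  products $x_ix_j$ with $i\neq j$. In degree 2 the quotient is spanned by
  $y_{f-1}$, which has weight $\alpha^{p^f}=\alpha$. For $1\leq i\leq f-1$ we have
  $\alpha^{p^i}\neq\alpha$, because $e>p^{f-1}$, and so $z_i$ maps to zero.
  Therefore $z_0$ maps to a non-zero multiple of $y_{f-1}$. This proves the claims
  for $L$.

  The twist $L^{(j)}$ is the tensor product of the $D_i$ with $i\neq j-1$, and the
  same argument applies.
\end{proof}

We recall the first differential in the Atiyah--Hirzebruch spectral sequence for
$K_p$ \cite{AH,Ad}. The differentials $d_r$ vanish for $r<2p-1$. Up to a unit,
$d_{2p-1}$ is $u^{p-1}$ times the integral operation $\beta P^1$. For $p=2$ this
operation is $\beta Sq^2$, the $k$-invariant given by the sign on graded lines.
On integral classes its reduction modulo $p$ is $\pm Q_1$. The spectral sequence
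for $K_q$ is obtained by extending scalars.

\begin{theorem}\label{simple}
  For every $q$ and every $n\geq1$, the $n$-fold sum of the irreducible
  $\F_q[\Sl_2(\F_{p^f})]$-module $S$ is not evenly realized.
\end{theorem}

\begin{proof}
  Suppose it is. After replacing $q$ by $q^f$ we have $k=\F_q$, and a
  $K_q[G]$-module $X$ with $\pi_1X=0$ such that $\pi_0X$ is a sum of twists of
  $L$, at least one of which is $L$. Consider the spectral sequence \eqref{ss} for
  $U$, as a subgroup of $U\rtimes T$. The ring $H^*(U;\Z_q)$ acts on its
  $E_2$-term through reduction modulo $p$.

  The classes $z_0$ and
  \begin{align*}
    \zeta=\beta(x_0x_1)=z_0x_1-x_0z_1
  \end{align*}
  lift to $H^*(U;\Z_q)$ by the integral Bockstein, and we use the same names for
  the lifts. The class $z_0$ is a $T$-eigenvector. It is also a permanent cycle,
  since it is a $\Z_q$-linear combination of first Chern classes of line bundles.
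  Localization is exact, so inverting $z_0$ gives another $T$-equivariant spectral
  sequence, in which the Leibniz rule still holds.

  By Lemma \ref{cohomology}, inverting $z_0$ kills the contributions of the
  summands $L^{(j)}$ with $j\neq0$ in $\Z/f$. Write $x=x_{f-1}$. The localized
  $E_2$-term is
  \begin{align*}
    (W\oplus xW)\otimes k[z_0^{\pm1},u^{\pm1}],
  \end{align*}
  where $W\neq0$ is the space of $U$-invariants in the summands $L$. The group $T$
  acts on $W$ by a single character, and it fixes $u$.

  We claim that $d_r=0$ for $r<2p-1$ in the localized spectral sequence. Only odd
  $r$ need be considered, so let $r=2a+1$ with $1\leq a\leq p-2$, and assume that
  the earlier differentials vanish. The differential is linear over
  $k[z_0^{\pm1},u^{\pm1}]$. For degree reasons it is determined by two maps
  \begin{align*}
    W\to xz_0^au^aW,\qquad xW\to z_0^{a+1}u^aW.
  \end{align*}
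  The classes $x$ and $z_0$ have weights $\alpha^{p^{f-1}}$ and $\alpha$. If the
  first map is non-zero, then $\alpha^{p^{f-1}+a}=1$. If the second is non-zero,
  then $\alpha^{p^{f-1}}=\alpha^{a+1}$. Raising these equations to the $p$th power
  shows that $e$ divides $ap+1$ or $(a+1)p-1$. Both numbers are positive and less
  than $p^2$, while $e>p^{f-1}\geq p^2$. This proves the claim.

  Thus the localized $E_{2p-1}$-term equals the localized $E_2$-term. Since
  $f\geq3$, Lemma \ref{cohomology} shows that $x_0$ and $x_1$ annihilate it, and
  so $\zeta$ does too. For $v\in W$ and $d=d_{2p-1}$, the Leibniz rule gives
  \begin{align*}
    0=d(\zeta v)=d(\zeta)v\pm\zeta\,d(v)=d(\zeta)v.
  \end{align*}
  Hence $Q_1(\zeta)v=0$. On the other hand, \eqref{Qone} gives
  \begin{align*}
    Q_1\zeta=z_0^{p+1}-z_{f-1}^pz_1,
  \end{align*}
  and $z_1v=0$. So $z_0^{p+1}v=0$. As $z_0$ is invertible, $W=0$, which is a
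  contradiction.
\end{proof}

Together, Theorems \ref{lattices} and \ref{simple} answer both of Treumann's
questions in the negative for every $q$. The first examples are the
two-dimensional representation of the binary tetrahedral group over $\Q_4$ and
the four-dimensional representation $\Sym^3$ of $\Sl_2(\F_8)$ over $\F_8$.

\end{document}
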